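\documentclass[11pt, leqno]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\rd}{{\rm d}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}
\title{\textbf{Sharp Extinction Rates for Fast Diffusion\\ via a Sign-Changing Entropy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonforte and Figalli on the extinction of nonnegative solutions to $u_\tau=\Delta u^m$, with $(N-2)_+/(N+2)<m<1$ and zero boundary data, on a generic bounded domain: after rescaling, the relative error with respect to the asymptotic profile decays at the exponential rate of the linearized flow. The proof uses a quadratic entropy in which each Fourier mode is divided by its eigenvalue, sign included. Its production is, to leading order, the squared weighted $\LL^2$ norm of the error, and the entropy--entropy production inequality needs no orthogonality condition. Two applications of the maximum principle then give the same rate in the uniform norm. The same entropy shows that, for every nondegenerate profile, the rate is attained by a solution of the nonlinear equation.
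\end{abstract}

{\small\tableofcontents}

\section{Introduction}
Let $\Omega\subset\RR^N$ be a bounded domain of class $C^{2,\alpha}$ and let $m_s:=\frac{(N-2)_+}{N+2}<m<1$. We study the Fast Diffusion Equation with Dirichlet conditions,
\begin{equation}\label{CDP}\tag{CDP}
u_\tau=\Delta u^m\ \mbox{ in }(0,\infty)\times\Omega,\qquad u=0\ \mbox{ on }(0,\infty)\times\partial\Omega,\qquad u(0,\cdot)=u_0,
\end{equation}
for nontrivial data such that
\begin{equation}\label{H0}\tag{H0}
0\le u_0\in\LL^q(\Omega)\qquad\mbox{for some $q\ge1$, with $q>\tfrac{N(1-m)}{2}$ if $m<\tfrac{N-2}{N}$.}
\end{equation}
The solution vanishes at a finite time $T>0$, and the question is how fast its shape settles down as $\tau\to T^-$.

\medskip
\noindent\textbf{Rescaling and asymptotic profiles. }Put $\cc=1/[(1-m)T]$ and $w(t,x)=\ee^{\cc t}u(T-T\ee^{-t/T},x)$. Then
\begin{equation}\label{RCDP}\tag{RCDP}
w_t=\Delta w^m+\cc\,w\ \mbox{ in }(0,\infty)\times\Omega,\qquad w=0\ \mbox{ on }(0,\infty)\times\partial\Omega,\qquad w(0,\cdot)=u_0.
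\end{equation}
Berryman and Holland \cite{BH} proved convergence along subsequences to positive solutions of
\begin{equation}\label{EDP}\tag{EDP}
-\Delta S^m=\cc\,S\ \mbox{ in }\Omega,\qquad S=0\ \mbox{ on }\partial\Omega.
\end{equation}
Feireisl and Simondon \cite{FS} showed that $w(t)$ converges uniformly to a single profile $S$, and Bonforte, Grillo and V\'azquez \cite{BGV} that $w(t)/S\to1$ uniformly.

\medskip
\noindent\textbf{Rates of convergence. }A profile is called nondegenerate if the linearization of \eqref{EDP} around it has trivial kernel. Even then the linearized flow has unstable modes, and the nonlinearity of \eqref{RCDP} is of top order. These two obstacles have been overcome in three ways.

\noindent\textit{The entropy method. }The sharp rate is due to Bonforte and Figalli \cite{BF}. They show that the solution becomes almost orthogonal to the unstable modes, so that an improved Poincar\'e inequality applies. They close the argument with a smoothing effect based on Green function bounds and time monotonicity.

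\noindent\textit{The energy method. }Akagi \cite{Ak} replaced almost orthogonality by a quantitative gradient inequality for the energy, still using the relative error estimates of \cite{BGV,BF}. Akagi and Maekawa \cite{AM} dispensed with these estimates by studying eigenvalue problems with time-dependent weights. They obtain the sharp rate in $H^1_0$, also for signed solutions and nonsmooth domains. Degenerate profiles of Morse--Bott type are treated in \cite{AIM}.

\noindent\textit{The dynamical systems method. }Choi, McCann and Seis \cite{CMS} combine an ODE lemma of Merle and Zaag with smoothing estimates, up to the boundary, for time derivatives of the relative error. They obtain the sharp rate in the uniform norm, and a dichotomy for degenerate profiles. See also \cite{CS} for invariant manifolds and \cite{JX} for optimal boundary regularity.

\medskip
\noindent\textbf{The present approach. }Let $g_k$ be the Fourier coefficients of the (suitably normalized) difference $w-S$, and let $\nu_k\ne0$ be the eigenvalues of the linearized operator. We use the entropy
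\[
\HH=\sum_k\frac{g_k^2}{\nu_k}.
\]
The unstable modes enter with a negative sign, so they can be discarded when $\HH$ is bounded from above. Moreover, the division by $\nu_k$ absorbs the two derivatives carried by the nonlinearity, which is therefore estimated pointwise. To pass from integral to uniform bounds we use one explicit barrier and the classical Krylov--Tso inequality. No estimate on a derivative of $w$ is needed, and the convergence in relative error of \cite{BGV} is obtained along the way.

\noindent\textit{Sources of the ideas. }The closest earlier argument is Akagi's. The quadratic form of the inverse linearized operator, bounded from above through the least positive eigenvalue, appears in the proof of his gradient inequality \cite{Ak}, where it is evaluated at the gradient of the energy. Here it is evaluated at $w-S$ and is itself the Lyapunov functional. Indefinite quadratic Lyapunov functions are classical for hyperbolic equilibria, see \cite{DK}. The spectral setting, and the idea of using a nonsharp rate and a smoothing effect to reach the sharp one, come from \cite{BF}. The cutoff in Proposition \ref{prop.smoothing} is the one used for the local maximum principle in \cite[Theorem 9.20]{GT}. Subsection \ref{ssec.sharp} is an instance of Wa\.zewski's retract principle \cite{Wa}.

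\subsection{Statement of the main result}
Let $\mathcal O$ be the family of bounded open subsets of $\RR^N$ with $C^{2,\alpha}$ boundary, where $\alpha\in(0,1)$ is fixed. The basic neighbourhoods of $\Omega\in\mathcal O$ consist of the sets $\Phi(\Omega)\in\mathcal O$ with $\|\Phi-{\rm Id}\|_{C^{2,\alpha}(\RR^N)}<\varepsilon$.

\begin{thm}[Sharp rates of convergence]\label{thm.main}
Let $m\in(m_s,1)$. There is an open and dense set $\mathcal G\subset\mathcal O$ with the following property. Let $\Omega\in\mathcal G$ be a domain, let $w$ solve \eqref{RCDP} with $u_0$ as in \eqref{H0}, and let $S$ be the positive solution to \eqref{EDP} with $\|w(t)-S\|_{\LL^\infty(\Omega)}\to0$. Let $\lambda_m>0$ be the least positive eigenvalue of the linearized flow, defined in \eqref{def.lambda}. Then, for some $\kappa>0$ and all large $t$,
\begin{equation}\label{main.L2}
\int_\Omega\left|\frac{w^m(t,x)}{S^m(x)}-1\right|^2S^{1+m}(x)\dx\le\kappa\,\ee^{-2\lambda_mt}
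\end{equation}
and
\begin{equation}\label{main.Linf}
\left\|\frac{w^m(t,\cdot)}{S^m}-1\right\|_{\LL^\infty(\Omega)}\le\kappa\,\ee^{-\lambda_mt}.
\end{equation}
The rate is sharp: there is a bounded datum, with the same extinction time $T$ and the same profile $S$, for which the integral in \eqref{main.L2} is at least a positive constant times $\ee^{-2\lambda_mt}$ for all $t\ge0$.
\end{thm}

\begin{rem}\rm
\begin{itemize}[leftmargin=*]\itemsep1pt
\item[(i)] This contains \cite[Theorem 1.2]{BF}, with the same $\lambda_m$. There \eqref{main.Linf} is stated with exponent $\lambda_m/4N$; the exponent $\lambda_m$ is known from \cite{CMS}. In the original variables, $\ee^{-\lambda_mt}=(1-\tau/T)^{\lambda_mT}$.
\item[(ii)] The set $\mathcal G$ is that of \cite{BF} and, as there, it depends on $m$. The proof works on every bounded $C^{2,\alpha}$ domain, provided that $S$ is nondegenerate.
\item[(iii)] \textit{About sharpness. }In \cite{BF} the word means that $\lambda_m$ is the rate of the linearized flow. That nonlinear solutions attain it was proved in \cite{AM} for nondegenerate least-energy profiles, and in \cite{AIM} for least-energy profiles on thin annuli. We prove it for every nondegenerate positive profile. This is done in Subsection \ref{ssec.sharp}, which is not needed for \eqref{main.L2}--\eqref{main.Linf}.
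\end{itemize}
\end{rem}

Section \ref{sec.linear} fixes the setting and lists the results that we quote. Section \ref{sec.entropy} computes the entropy production, Section \ref{sec.smoothing} proves the smoothing effects, and Section \ref{sec.conclusion} combines the two.

\section{The linearized equation and its spectrum}\label{sec.linear}
We write
\[
p=1/m,\qquad v=w^m,\qquad V=S^m,\qquad f=v-V,\qquad \delta(t)=\|f(t)/V\|_{\LL^\infty(\Omega)}\in[0,\infty].
\]
Subtracting $0=\Delta V+\cc V^p$ from $\partial_tv^p=\Delta v+\cc v^p$ gives
\begin{equation}\label{eq.f}
\partial_t(v^p-V^p)=\Delta f+\cc\,(v^p-V^p).
\end{equation}
The letter $C$ denotes positive constants that depend only on $N,p,\cc,\Omega$ and $V$.

\medskip
\noindent\textit{Basic theory. }We use the following standard facts about \eqref{CDP}, see \cite{DKV,Vaz}. Under \eqref{H0}, the function $v$ is continuous on $(0,\infty)\times\overline\Omega$, vanishes on $\partial\Omega$, and is positive and smooth in $(0,\infty)\times\Omega$. It satisfies the equation weakly, with test functions in $C^2(\overline\Omega)$ that vanish on $\partial\Omega$. In Subsection \ref{ssec.sharp} we also use that solutions exist for bounded data, obey the comparison principle, and depend continuously in $\LL^1(\Omega)$ on time and on the datum.

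By Schauder theory and Hopf's lemma, $V\in C^2(\overline\Omega)$ and $V\asymp\dist(\cdot,\partial\Omega)$. In particular,
\begin{equation}\label{hopf}
\varphi/V\in\LL^\infty(\Omega)\qquad\mbox{whenever $\varphi\in C^1(\overline\Omega)$ and $\varphi=0$ on $\partial\Omega$.}
\end{equation}

\subsection{The weighted spectrum}
Let $\LL^2_V=\LL^2(\Omega,V^{p-1}\dx)$, with norm $\|\cdot\|$. The integral in \eqref{main.L2} equals $\|f(t)\|^2$. Since $H^1_0(\Omega)$ embeds compactly and densely in $\LL^2_V$, this space has an orthonormal basis $(\phi_k)_{k\ge1}$ with
\begin{equation}\label{eigen}
-\Delta\phi_k=p(\nu_k+\cc)V^{p-1}\phi_k\ \mbox{ in }\Omega,\qquad\phi_k=0\ \mbox{ on }\partial\Omega,\qquad\nu_1\le\nu_2\le\dots\to\infty,
\end{equation}
and $\phi_k\in C^2(\overline\Omega)$ by elliptic regularity. For $\varphi\in\LL^2_V$ we write $\varphi_k=\int_\Omega\varphi\,\phi_kV^{p-1}\dx$.

The normalization is chosen so that $\ee^{-\nu_kt}\phi_k$ solves the linearization of \eqref{eq.f}, namely $pV^{p-1}f_t=\Delta f+\cc pV^{p-1}f$. Since $V$ is an eigenfunction with $\nu=\cc/p-\cc<0$, the number $n$ of negative $\nu_k$ is at least one. We set
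\begin{equation}\label{def.lambda}
\lambda=\lambda_m:=\min\{\nu_k:\ \nu_k>0\}.
\end{equation}

\subsection{Nondegeneracy holds generically}
From now on we assume that $V$ is nondegenerate:
\begin{equation}\label{ND}\tag{ND}
\nu_k\ne0\qquad\mbox{for all }k.
\end{equation}
Then $\lambda=\nu_{n+1}$ and $\inf_k|\nu_k|>0$. Let $\mathcal G$ be the set of those $\Omega\in\mathcal O$ on which every positive solution of $-\Delta V=\cc V^p$ with zero boundary values satisfies \eqref{ND}. By scaling, $\mathcal G$ does not depend on $\cc$. As in \cite{BF}, genericity is supplied by the following elliptic result, which we quote in the form given in \cite[Section 2.4]{BF}.

\begin{thm}[Saut--Temam {\cite[Theorem 1.2]{ST}}]\label{thm.ST}
For each $m\in(m_s,1)$, the set $\mathcal G$ is open and dense in $\mathcal O$.
\end{thm}

\section{A sign-changing entropy}\label{sec.entropy}
We measure the error through the quantity that is differentiated in \eqref{eq.f}. Define
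\[
g=\frac{v^p-V^p}{pV^{p-1}},\qquad r=g-f,\qquad\HH(t)=\sum_{k=1}^\infty\frac{g_k(t)^2}{\nu_k}.
\]
With $h=f/V$ we have $g=\frac Vp[(1+h)^p-1]$ and $r=\frac Vp[(1+h)^p-1-ph]$. Hence, pointwise,
\begin{equation}\label{taylor}
C^{-1}|f|\le|g|\le C|f|\quad\mbox{and}\quad|r|\le C\delta\,|g|\qquad\mbox{whenever }\delta\le1/2.
\end{equation}

\begin{lem}[Entropy and entropy production]\label{lem.entropy}
Assume \eqref{ND} and that $\delta\le1/2$ on a time interval. On that interval
\begin{equation}\label{H.bounds}
|\HH|\le C\|g\|^2\qquad\mbox{and}\qquad\lambda\HH\le\|g\|^2.
\end{equation}
Moreover $\HH$ is Lipschitz and, for a constant $C_0=C_0(p,\cc,\Omega,V)\ge1$ and a.e.\ $t$,
\begin{equation}\label{H.prod}
\HH'(t)\le-2\big(1-C_0\,\delta(t)\big)\|g(t)\|^2.
\end{equation}
\end{lem}
\noindent{\bf Proof.~}The first bound in \eqref{H.bounds} holds because $\inf_k|\nu_k|>0$. The second holds because $1/\nu_k\le1/\lambda$ for every $k$, whatever the sign of $\nu_k$.

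Testing \eqref{eq.f} with $\phi_k/p$ and using \eqref{eigen}, we get $g_k'=-(\nu_k+\cc)f_k+\cc g_k$. Since $f=g-r$, this reads
\begin{equation}\label{modes}
g_k'=-\nu_kg_k+(\nu_k+\cc)\,r_k,
\end{equation}
and therefore
\[
\frac12\frac{\rd}{\dt}\frac{g_k^2}{\nu_k}=-g_k^2+\Big(1+\frac{\cc}{\nu_k}\Big)g_kr_k.
\]
The factors $1+\cc/\nu_k$ are bounded, so \eqref{taylor} gives $\sum_k|(1+\cc/\nu_k)g_kr_k|\le C\|g\|\,\|r\|\le C_0\,\delta\|g\|^2$. As $\|g\|\le C$ on the interval, we may integrate in time and sum over $k$ by dominated convergence. This shows that $\HH$ is Lipschitz and satisfies \eqref{H.prod}.\qed

We fix $\delta_0:=1/(2C_0)\le1/2$, so that
\begin{equation}\label{H.monotone}
\HH'\le-\|g\|^2\qquad\mbox{as long as }\delta\le\delta_0.
\end{equation}

\section{Smoothing effects from the maximum principle}\label{sec.smoothing}
In this section we read \eqref{eq.f} as an equation in nondivergence form:
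\begin{equation}\label{eq.nondiv}
a\,f_t-\Delta f=\cc\,(v^p-V^p),\qquad a:=p\,v^{p-1}>0.
\end{equation}
The coefficient $a$ vanishes on $\partial\Omega$. This does no harm, since neither of the two estimates below needs a uniform lower bound on $a$.

\subsection{From the absolute to the relative error}
\begin{lem}[A barrier]\label{lem.barrier}
If $v\le2\|V\|_{\LL^\infty(\Omega)}$ in $Q=[t_1-1,t_1]\times\Omega$, then $\delta(t_1)\le C\sup_Q|f|$.
\end{lem}
\noindent{\bf Proof.~}We may assume $\eta:=\sup_Q|f|>0$. With $A=p\,(2\|V\|_{\LL^\infty(\Omega)})^{p-1}$ we have $a\le A$ and $|v^p-V^p|\le A\eta$ in $Q$. Let $\psi\ge0$ solve $-\Delta\psi=1$ in $\Omega$, $\psi=0$ on $\partial\Omega$, and set
\[
B(t,x)=\eta\,\big(t_1-t+K\psi(x)\big),\qquad K=(1+\cc)A+1.
\]
Then $B\ge|f|$ on the parabolic boundary of $Q$, and by \eqref{eq.nondiv}
\[
aB_t-\Delta B=\eta(K-a)>\cc A\eta\ge|af_t-\Delta f|\qquad\mbox{in }Q.
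\]
Thus $\pm f-B$ cannot have a positive maximum, that is, $|f|\le B$. At $t=t_1$ this says $|f|\le K\eta\psi$, and $\psi\le CV$ by \eqref{hopf}.\qed

\subsection{From the weighted $\LL^2$ norm to the relative error}
The next inequality is classical \cite{Kr,Tso}. We include Tso's proof, to make clear that the constant does not depend on $a$.

\begin{lem}[Krylov--Tso]\label{lem.KT}
Let $Q=(0,1)\times\Omega$, let $a>0$ be continuous in $Q$, and let $z\in C(\overline Q)\cap C^2(Q)$ vanish for $t=0$ and for $x\in\partial\Omega$. Then
\[
\sup_Q|z|^{N+1}\le C_N({\rm diam}\,\Omega)^N\iint_Qa^{-1}|az_t-\Delta z|^{N+1}\dx\dt.
\]
\end{lem}
\noindent{\bf Proof.~}Up to changing the sign of $z$, let $M=\max|z|=z(t_*,x_*)>0$. Consider the cone of those $(\xi,b)\in\RR^N\times\RR$ with $|\xi|\,{\rm diam}\,\Omega<b<M$. For each of them, the function $b+\xi\cdot(x-x_*)$ is positive on $\overline\Omega$ and less than $M$ at $x_*$. So $z(t,\cdot)$ touches it from below for the first time at a point of $Q$. This point lies in $\Gamma=\{z_t\ge0,\ D_x^2z\le0\}$, and there the map $\Psi=(\nabla z,\ z-(x-x_*)\cdot\nabla z)$ takes the value $(\xi,b)$. Hence $\Psi(\Gamma)$ contains the cone, whose volume is $c_NM^{N+1}({\rm diam}\,\Omega)^{-N}$. On $\Gamma$, the arithmetic-geometric mean inequality gives
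\[
|\det D\Psi|=z_t\det(-D_x^2z)\le a^{-1}\Big(\frac{az_t-\Delta z}{N+1}\Big)^{N+1},
\]
and the area formula concludes the proof.\qed

\begin{prop}[Smoothing effect]\label{prop.smoothing}
If $\delta\le1/2$ on $[t_1-2,t_1]$, then
\[
\delta(t_1)^2\le C\int_{t_1-2}^{t_1}\|g(t)\|^2\dt.
\]
\end{prop}
\noindent{\bf Proof.~}Take any unit subinterval of $[t_1-2,t_1]$ and translate it to $[0,1]$. Let $z=t^\beta f$ with $\beta=(N+1)/2$, and let $M=\sup_{(0,1)\times\Omega}|z|<\infty$. Since $\delta\le1/2$, we have $|v^p-V^p|\le Ca|f|$ and $a\le CV^{p-1}\le C$. So \eqref{eq.nondiv} gives $|az_t-\Delta z|\le Ca\,t^{\beta-1}|f|$. Because $(\beta-1)(N+1)=\beta(N-1)$,
\[
a^{-1}|az_t-\Delta z|^{N+1}\le Ca^N|z|^{N-1}f^2\le CM^{N-1}f^2V^{p-1}.
\]
Lemma \ref{lem.KT} yields $M^{N+1}\le CM^{N-1}\int_0^1\|f\|^2\dt$, whence $\|f(1)\|_{\LL^\infty(\Omega)}^2\le M^2\le C\int_0^1\|f\|^2\dt$.

Undoing the translation, we have bounded $\sup_{[t_1-1,t_1]\times\Omega}|f|^2$ by $C\int_{t_1-2}^{t_1}\|f\|^2\dt$. It remains to apply Lemma \ref{lem.barrier} and \eqref{taylor}.\qed

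\section{Conclusion: proof of Theorem \ref{thm.main}}\label{sec.conclusion}

\subsection{The upper bounds}
\begin{prop}[Sharp exponential decay]\label{prop.decay}
Assume \eqref{ND} and that $\delta(t)\le\delta_0$ for all $t\ge t_0$. Then
\[
\delta(t)\le C\,\|g(t_0)\|\,\ee^{-\lambda(t-t_0)}\qquad\mbox{for all }t\ge t_0+2.
\]
\end{prop}
\noindent{\bf Proof.~}Translate time so that $t_0=0$. The entropy is bounded, so by \eqref{H.monotone} it has a limit at infinity and $\|g\|^2$ is integrable on $(0,\infty)$. Since $|\HH|\le C\|g\|^2$, the limit is zero. Hence $\HH(t)\ge\int_t^\infty\|g\|^2\ds\ge0$, and Proposition \ref{prop.smoothing} gives
\begin{equation}\label{delta.H}
\delta(t)^2\le C\,\HH(t-2)\qquad\mbox{for }t\ge2.
\end{equation}
By \eqref{H.bounds} and \eqref{H.prod} we have $\HH'\le-2\lambda(1-C_0\delta)\HH$, so that
\begin{equation}\label{gronwall}
\HH(t)\le\HH(0)\exp\Big(-2\lambda t+2\lambda C_0\int_0^t\delta(s)\ds\Big).
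\end{equation}
As $C_0\delta\le1/2$, this first gives $\HH(t)\le C\ee^{-\lambda t}$. By \eqref{delta.H}, it follows that $\int_0^\infty\delta\ds\le C$. Now \eqref{gronwall} gives $\HH(t)\le C\|g(0)\|^2\ee^{-2\lambda t}$, and we conclude by \eqref{delta.H}.\qed

\noindent\textbf{Proof of \eqref{main.L2} and \eqref{main.Linf}. }Let $\mathcal G$ be as in Theorem \ref{thm.ST}, so that \eqref{ND} holds. We have $\|f(t)\|_{\LL^\infty(\Omega)}\le\|w(t)-S\|_{\LL^\infty(\Omega)}^m\to0$, hence $\delta(t)\to0$ by Lemma \ref{lem.barrier}. Proposition \ref{prop.decay}, with $t_0$ large, gives \eqref{main.Linf}. Since $\|f(t)\|\le\delta(t)\|V\|$, it also gives \eqref{main.L2}.\qed

\subsection{The rate is attained}\label{ssec.sharp}
We keep $T$, $\cc$ and $V$ fixed and regard \eqref{RCDP} as an evolution problem for arbitrary bounded data. Recall that $\nu_1,\dots,\nu_n<0$ and $\nu_{n+1}=\lambda$. For $\varepsilon>0$ small and $y$ in the closed unit ball of $\RR^n$, let $w^y$ be the solution with datum $V^p+pV^{p-1}g^y(0)$, where
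\[
g^y(0)=\varepsilon\Big(\sqrt\lambda\,\phi_{n+1}+\sum_{k=1}^n\sqrt{2|\nu_k|}\;y_k\,\phi_k\Big).
\]
By \eqref{hopf} the datum is positive and $\delta^y(0)\le C\varepsilon$. Moreover $\HH^y(0)=\varepsilon^2(1-2|y|^2)$. We shall find $y$ for which the entropy never reaches $-\varepsilon^2$. All constants below are independent of $y$ and $\varepsilon$.

\medskip
\noindent$\bullet~$\textsc{Step 1. }\textit{Bounded time intervals. }For $\sigma\in\RR$, the function $(1+\sigma\ee^{t/T})^{1/(p-1)}V$ solves $\partial_tv^p=\Delta v+\cc v^p$ as long as $1+\sigma\ee^{t/T}>0$. By comparison with these solutions,
\begin{equation}\label{short.time}
\delta(t+s)\le C\delta(t)\qquad\mbox{for $0\le s\le3$, provided that $\delta(t)$ is small enough.}
\end{equation}
Comparison also shows that $w^y/V^p$ is bounded on bounded time intervals, uniformly in $y$. On such intervals $\|g^y(t)-g^{y'}(t')\|^2$ is therefore at most a constant times $\|w^y(t)-w^{y'}(t')\|_{\LL^1(\Omega)}$. Hence $g^y(t)\in\LL^2_V$ and $\HH^y(t)$ are continuous in $(y,t)$.

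\medskip
\noindent$\bullet~$\textsc{Step 2. }\textit{The entropy controls the solution. }Let $t^y=\inf\{t\ge0:\HH^y(t)\le-\varepsilon^2\}\in[0,\infty]$. We claim that, for $\varepsilon$ small,
\begin{equation}\label{apriori}
\delta^y(t)\le C\varepsilon\le\delta_0\qquad\mbox{for }0\le t<t^y+1.
\end{equation}
On $[0,3]$ this follows from \eqref{short.time}. Suppose that $\delta^y\le\delta_0$ on $[0,j]$ for an integer $j$ with $2\le j\le t^y$. By \eqref{H.monotone},
\[
\int_0^j\|g^y\|^2\dt\le\HH^y(0)-\HH^y(j)\le2\varepsilon^2.
\]
Proposition \ref{prop.smoothing} and \eqref{short.time} then give $\delta^y\le C\varepsilon$ on $[j,j+3]$, with $C$ independent of $j$. The claim follows by induction on $j$.

\medskip
\noindent$\bullet~$\textsc{Step 3. }\textit{Some $t^y$ is infinite. }Suppose that all $t^y$ are finite. Then $\HH^y(t^y)=-\varepsilon^2$, so $g^y(t^y)\ne0$. By \eqref{H.monotone} and \eqref{apriori}, we have $\HH^y<-\varepsilon^2$ just after $t^y$, while $\HH^y>-\varepsilon^2$ before $t^y$. Thus $y\mapsto t^y$ is continuous, and so is
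\[
F(y)=\bigg(\frac{g^y_k(t^y)}{\varepsilon\sqrt{2|\nu_k|}}\bigg)_{k=1,\dots,n}\in\RR^n.
\]
Since $\HH^y(t^y)<0$, the map $F$ never vanishes. If $|y|=1$, then $t^y=0$ and $F(y)=y$. So $F/|F|$ is a retraction of the ball onto its boundary, which is impossible.

\medskip
\noindent$\bullet~$\textsc{Step 4. }\textit{The lower bound. }Choose $y$ with $t^y=\infty$ and drop it from the notation. By \eqref{apriori} and Proposition \ref{prop.decay}, $\delta(t)\le C\varepsilon\ee^{-\lambda t}$ for all $t\ge0$. In particular $w(t)\to S$ uniformly, so the corresponding solution of \eqref{CDP} has extinction time $T$ and profile $S$. By \eqref{taylor} we have $\|r\|\le C\delta^2$, and \eqref{modes} gives $|(\ee^{\lambda t}g_{n+1})'|\le C\varepsilon^2\ee^{-\lambda t}$. Hence, for $\varepsilon$ small and all $t\ge0$,
\[
C\|f(t)\|\ge\|g(t)\|\ge g_{n+1}(t)\ge\big(\sqrt\lambda\,\varepsilon-C\varepsilon^2\big)\ee^{-\lambda t}\ge\tfrac12\sqrt\lambda\,\varepsilon\,\ee^{-\lambda t}.
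\]
This is the last assertion of Theorem \ref{thm.main}.\qed

\end{document}
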